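\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Prescription of Gauss curvature in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Alexandrov's Gauss curvature problem in a separable Hilbert space, with white noise in place of the uniform measure on normal directions. A probability measure on the unit sphere is the curvature measure of a convex body if and only if it satisfies Alexandrov's inequalities and its Fernique--Talagrand integral is finite almost everywhere. The body is unique up to dilation. For even measures, the same integral gives the radial function of the solution, up to universal constants and off a set of small curvature; this is of interest already in $\R^d$. We also show that the Brenier--McCann theorem meets no such obstruction: every probability measure on Hilbert space is the image of white noise under the gradient of an essentially unique convex function.
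\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem of finding a convex body with a given Gauss curvature measure. We solve it in infinite dimension by optimal mass transport, and we obtain along the way dimension-free estimates for the classical problem. The letter $C$ denotes universal constants, which may change from line to line.

\subsection{Alexandrov's problem in Hilbert space}

Let $K\subset\R^d$ be a convex body with $0$ in its interior, and let $\rho_K(u)=\max\{s\ge0: su\in K\}$ be its radial function. The curvature of a set $U$ of directions is the normalized spherical measure of the unit outer normals to $K$ at the points $\rho_K(u)u$, $u\in U$. Alexandrov \cite{A} characterized the measures which arise in this way. Since normals form cones, they can equally well be measured with the standard Gaussian measure. In this form the definition makes sense in any dimension.

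Let $H=\ell^2(\Lambda)$, where $\Lambda=\N$ or $\Lambda=\{1,\dots,d\}$ with $d\ge2$. Let $S$ be its unit sphere and $(e_i)$ its canonical basis. We equip $\Omega=\R^\Lambda$ with the standard Gaussian product measure $\gamma$ (white noise). We write $P_n$ for the projection on the first $n$ coordinates, $H_n$ for its range, and $H_\infty=\bigcup_nH_n$. For $x\in H$ and $\xi\in\Omega$, put
\[
\ip x\xi=\lim_n\ip{P_nx}\xi
\]
whenever the limit exists in $\R$. For each fixed $x$, it exists for $\gamma$-a.e.\ $\xi$.

\begin{defi}
A \emph{convex body} is a bounded closed convex set $K\subset H$ such that the cone $\R_+K$ is dense in $H$. A vector $\xi\in\Omega$ is an \emph{outer normal} to $K$ at $x\in K$ if $\ip x\xi$ exists and $\ip y\xi\le\ip x\xi$ for every $y\in K$ for which $\ip y\xi$ exists. The \emph{Gauss curvature measure} of $K$ is defined on Borel sets $U\subset S$ by
\[
\mu_K(U)=\gamma\{\xi:\ \xi\text{ is an outer normal to $K$ at $\rho_K(u)u$ for some }u\in U\}.
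\]
\end{defi}

In finite dimension, the density condition says that $0$ is interior to $K$, and $\mu_K$ is Alexandrov's measure. In infinite dimension one cannot ask for interior points, because a set containing a ball has almost surely no normal. We check in Section \ref{s2} that $\mu_K$ is a Borel measure of mass at most one. It has mass one when the Gaussian process $x\mapsto\ip x\xi$ almost surely attains its maximum on $K$. It is then the law of the direction of the maximizer.

Two conditions on a probability measure $\mu$ enter the answer. For a closed convex cone $V\subset H$, let $V^\circ$ be the set of $\xi\in\Omega$ such that $\ip y\xi\le0$ for all $y$ in a countable dense subset of $V$. The choice of this subset only affects $V^\circ$ by a null set. The first condition is Alexandrov's:
\begin{equation}\tag{A}\label{A}
\mu(V\cap S)+\gamma(V^\circ)<1\quad\text{for every closed convex cone }V\ne\{0\},H.
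\end{equation}
For even $\mu$ it just says that $\mu$ is not carried by a closed hyperplane. The second condition involves the \emph{Fernique--Talagrand integral}
\[
I_\mu(x)=1+\int_0^2\sqrt{\log\frac1{\mu(B(x,r))}}\,dr,
\]
where $B(x,r)$ is the closed ball of $H$. It reads
\begin{equation}\tag{F}\label{F}
I_\mu(x)<\infty\quad\text{for $\mu$-a.e.\ }x.
\end{equation}

\begin{thm}\label{main}
A Borel probability measure $\mu$ on $S$ is the Gauss curvature measure of a convex body if and only if it satisfies \eqref{A} and \eqref{F}. The body is then compact and unique up to dilation.
\end{thm}

Condition \eqref{F} is automatic in finite dimension, so this contains Alexandrov's theorem. It also holds for all purely atomic measures. It fails, however, for the law of the direction of a Brownian path in $L^2[0,1]$, which satisfies \eqref{A} (Remark \ref{ex}).

The integral $I_\mu$ also describes the solution. For a nonempty bounded set $T\subset H$, define the support function and the mean width by
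\[
h_T^n(\xi)=\sup_{x\in T}\ip{P_nx}\xi,\qquad h_T=\limsup_nh^n_T,\qquad w(T)=\sup_n\int h_T^n\,d\gamma .
\]

\begin{thm}\label{est}
Let $K$ be a convex body whose curvature measure $\mu$ has mass one. For all $t\ge1$,
\begin{equation}\label{up}
\mu\big\{\rho_K\,I_\mu> Ct\,w(K)\big\}\le2e^{-t^2}.
\end{equation}
If $K=-K$, then also
\begin{equation}\label{low}
\mu\big\{\rho_K\,I_\mu< w(K)/t\big\}\le C/t .
\end{equation}
\end{thm}

Thus, for even data in any dimension, the solution of Alexandrov's problem satisfies $\rho_K\asymp w(K)/I_\mu$ on a set carrying $99\%$ of the curvature, with universal constants. The right-hand side only requires the masses of spherical caps.

\subsection{Optimal mass transport}

Let $\Gamma(\gamma,\mu)$ be the set of probability measures with marginals $\gamma$ and $\mu$. The cost attached to Alexandrov's problem is $c(\xi,u)=-\log\ip u\xi$ if $\ip u\xi$ exists and is positive, and $c(\xi,u)=+\infty$ otherwise. If $K$ is a convex body, the potentials $-\log h_K$ and $\log\rho_K$ satisfy $-\log h_K(\xi)+\log\rho_K(u)\le c(\xi,u)$. The existence part of Theorem \ref{main} amounts to finding a plan along which equality holds. We deduce it from a statement which does not assume \eqref{A}.

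\begin{thm}\label{dual}
Let $\mu$ be a Borel probability measure on $S$ satisfying \eqref{F}. There are a compact convex set $K\ni0$ with $w(K)=1$ and a plan $\Pi\in\Gamma(\gamma,\mu)$ such that, for $\Pi$-a.e.\ $(\xi,u)$, the series $\ip u\xi$ converges and
\[
h_K(\xi)=0\qquad\text{or}\qquad h_K(\xi)=\rho_K(u)\ip u\xi .
\]
\end{thm}

In finite dimension, Theorem \ref{est} determines the value of the transport problem up to a universal additive constant.

\begin{cor}\label{cost}
Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$, and let $\mu$ be an even probability measure on $\mathbb S^{d-1}$ which is not carried by a hyperplane. Then
\[
\Big|\min_{\Pi\in\Gamma(\sigma,\mu)}\int c\,d\Pi-\frac12\log d+\int\log I_\mu\,d\mu\Big|\le C .
\]
\end{cor}

Alexandrov also prescribed the curvature of convex graphs, with vertical projection in place of radial projection. The transport form of that result is the Brenier--McCann theorem \cite{Mc}. Say that a Borel function $\phi:\Omega\to\R$ is \emph{convex along $H$} if $v\mapsto\phi(\xi+v)$ is convex on $H_\infty$ for $\gamma$-a.e.\ $\xi$. By Fubini's theorem, its gradient $\nabla\phi=(\partial_i\phi)_{i\in\Lambda}$ exists almost everywhere.

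\begin{thm}\label{BM}
Let $\mu$ be any Borel probability measure on $H$. There is a function $\phi$, convex along $H$, such that $\nabla\phi\in H$ a.e.\ and $(\nabla\phi)_\sharp\gamma=\mu$. It is unique a.e.\ up to an additive constant. Weak convergence of the measures $\mu$ implies convergence in probability of the maps $\nabla\phi$. Finally, the series $\ip{\nabla\phi(\xi)}\xi$ converges a.e.\ if and only if $\mu$ satisfies \eqref{F}.
\end{thm}

No moment is assumed. By the last assertion, the map exists and is unique even when the correlation that it should maximize is undefined.

\subsection{Comments, related results, and organization of the paper}

Oliker \cite{O} connected Alexandrov's problem with the cost $c$. Our starting point is Bertrand's proof \cite{B} of Alexandrov's theorem by mass transport alone. That proof uses the compactness of the sphere to give \eqref{A} a uniform margin, and then builds Lipschitz potentials along chains. This compactness is not available here. Instead we carry the value of the potential as an extra variable of the plan, and we use \eqref{A} only once, after passing to the limit. The later extensions known to us are finite-dimensional. They include hyperbolic space \cite{BC} and the Gauss image problem \cite{BLYZZ}; see \cite{HYZ} for a survey. Intrinsic and mixed volumes of compact convex sets in Hilbert space are studied in \cite{Ch,Do}, but we know of no earlier solution of a curvature prescription problem for these sets.

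The idea of relating majorizing measures to the law of the maximizer is Fernique's. He also introduced the maximal correlation between $\gamma$ and $\mu$, which was characterized up to constants by Talagrand \cite[\S4]{T} and, more recently, by Liu; see \cite{vH,Liu}. Those results estimate the value of a transport problem with linear cost. Theorem \ref{est} estimates the potential itself, for the cost $c$. We use the majorizing measure theorem as a black box. Our estimates hold in measure, not pointwise, and we make no claim about regularity.

On Wiener space, Feyel and \"Ust\"unel \cite{FU} constructed optimal maps of the form $\xi+\nabla\phi(\xi)$, for targets at finite Cameron--Martin distance from $\gamma$. In infinite dimension, a measure carried by $H$ is never such a target. Gonz\'alez-Sanz, Hallin and Sen \cite{GHS} extended McCann's theorem to two measures on the same Hilbert space, with uniqueness for boundedly supported targets. For a Gaussian source, their setting corresponds to measures $\mu$ carried by the range of a Hilbert--Schmidt operator, and these satisfy \eqref{F}. The uniqueness in Theorem \ref{BM} combines the comparison argument of Alexandrov and McCann with a recent dimension-free stability inequality. That inequality is due to Ruan \cite{Ru} and Letrouit and Manole \cite{LM}, following \cite{OAI}.

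Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{dual} and Proposition \ref{equiv}. Section \ref{s3} proves that proposition, Theorem \ref{est} and Corollary \ref{cost}. Theorem \ref{dual} is proved in Section \ref{s4} and Theorem \ref{BM} in Section \ref{s5}. The appendix contains a proof of the stability inequality.

\section{Proof of Alexandrov's theorem in Hilbert space}\label{s2}

We begin with support functions. Neither $h_T$ nor $w(T)$ changes when $T$ is replaced by its closed convex hull. By definition,
\begin{equation}\label{basic}
\ip x\xi\le h_T(\xi)\quad\text{whenever $x\in T$ and $\ip x\xi$ exists.}
\end{equation}
Let $D$ be a countable dense subset of $T$, and put $\tilde h=\sup_{y\in D}\ip y\cdot$ and $R=\sup_T|x|$. The following facts are standard \cite[Chapter 3]{LT}. One has $\int\tilde h\,d\gamma=w(T)$. If $w(T)=\infty$, then $\tilde h=+\infty$ a.e. If $w(T)<\infty$, then $T$ is relatively compact, $\Var\tilde h\le R^2$, and $\gamma\{\tilde h>w(T)+t\}\le e^{-t^2/2R^2}$.

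\begin{lemma}\label{supp}
Suppose $w(T)<\infty$. For a.e.\ $\xi$, the following hold.
\begin{enumerate}
\item $h^n_T(\xi)\to h_T(\xi)=\tilde h(\xi)$.
\item The function $v\mapsto h_T(\xi+v)$ is finite, convex and $R$-Lipschitz on $H_\infty$.
\item If $x\in T$ and $\ip x\xi=h_T(\xi)$, then $x=\nabla h_T(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h^n_T\le\E[\tilde h\mid\xi_1,\dots,\xi_n]$, which tends to $\tilde h$ a.e. Also $\liminf h^n_T\ge\ip y\cdot$ a.e.\ for each $y\in D$. This gives (1). Each $h^n_T$ is convex and $R$-Lipschitz, which gives (2) and the a.e.\ existence of $\nabla h_T$. In the situation of (3), inequality \eqref{basic} yields $h_T(\xi+te_i)\ge h_T(\xi)+tx_i$ for all $t$. Hence $x_i=\partial_ih_T(\xi)$.
\end{proof}

Let $K$ be a convex body. By the Hahn--Banach theorem, $0\in K$. Moreover $h_K(v)>0$ for $v\in H_\infty\setminus\{0\}$. The cone $\R_+K$ contains points $y,z$ arbitrarily close to $e_1,-e_1$, and for such points $\gamma\{\ip y\cdot\le0,\ \ip z\cdot\le0\}$ is arbitrarily small. Therefore $h_K>0$ a.e.

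If $w(K)=\infty$, then almost no $\xi$ is a normal, and $\mu_K=0$. Suppose $w(K)<\infty$. By Lemma \ref{supp}, for a.e.\ $\xi$, being an outer normal at $x\in K$ means that $\ip x\xi=h_K(\xi)$. This forces $x=\nabla h_K(\xi)$. Since $h_K(\xi)>0$, it also forces $x=\rho_K(u)u$, where $u=u_K(\xi):=\nabla h_K(\xi)/|\nabla h_K(\xi)|$. Thus $\mu_K$ is the image under $u_K$ of the restriction of $\gamma$ to a Borel set. When $\mu_K$ has mass one, $u_K$ has law $\mu_K$ and
\begin{equation}\label{contact}
\nabla h_K(\xi)=\rho_K(u)u,\qquad h_K(\xi)=\rho_K(u)\ip u\xi>0\qquad\text{a.e., where }u=u_K(\xi).
\end{equation}

The next lemma gives both the strictness of \eqref{A} and uniqueness.

\begin{lemma}\label{rigid}
Let $K$ be a convex body and let $L\ni0$ be a bounded closed convex set, both of finite mean width. If $h_K\nabla h_L=h_L\nabla h_K$ a.e., then $L=\lambda K$ for some $\lambda\ge0$.
\end{lemma}

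\begin{proof}
Fix $n\ge2$. For a.e.\ $\xi$ and all $v\in H_n$,
\begin{equation}\label{rec}
h_K(v)-h_K(-\xi)\le h_K(\xi+v)\le h_K(v)+h_K(\xi),
\end{equation}
and likewise for $L$. So $v\mapsto h_K(\xi+v)$ is nonnegative, convex and coercive on $H_n$. Its zero set is compact and convex, and for a.e.\ $\xi$ it is Lebesgue-null. It is therefore a compact subset of a hyperplane, and its complement in $H_n$ is connected. On this complement, $h_L(\xi+v)/h_K(\xi+v)$ is locally Lipschitz with gradient zero a.e., hence constant.

Thus $h_L/h_K$ is a.e.\ independent of the first $n$ coordinates, for every $n$. By the zero-one law it is a.e.\ equal to a constant $\lambda$. For a.e.\ $\xi$ we get $h_L(\xi+tv)=\lambda h_K(\xi+tv)$ for all $v\in H_\infty$ and $t>0$. Divide by $t$ and let $t\to\infty$. By \eqref{rec}, $h_L=\lambda h_K$ on $H_\infty$, so $L=\lambda K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
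\emph{Necessity.} Suppose that $\mu=\mu_K$ has mass one. Then $w(K)<\infty$, so $K$ is compact. By \eqref{contact}, $\mu$ is carried by the sets $\{\rho_K\ge2^{-k}\}\subset2^kK$, which have finite mean width. Proposition \ref{equiv} gives \eqref{F}.

Let $V\ne\{0\},H$ be a closed convex cone. Put $L=K\cap V$ and $E=\{u_K\in V\}$. Almost everywhere on $E$, the support point of $K$ lies in $L$, so $h_L=h_K>0$ and $\nabla h_L=\nabla h_K$. Almost everywhere on $V^\circ$ we have $h_L=0$ and $\nabla h_L=0$. Hence $E$ and $V^\circ$ are essentially disjoint, and $\mu(V\cap S)+\gamma(V^\circ)\le1$.

If equality held, Lemma \ref{rigid} would give $L=\lambda K$. Since $\gamma(V^\circ)\le1/2$, the set $E$ would have positive measure, so $\lambda=1$. Then $K\subset V$, which contradicts the density of $\R_+K$. This proves \eqref{A}.

\emph{Existence.} Let $K$ and $\Pi$ be given by Theorem \ref{dual}, and let $V$ be the closure of $\R_+K$. Then $V\ne\{0\}$, and $V^\circ=\{h_K=0\}$ up to a null set. For $\Pi$-a.e.\ $(\xi,u)$ with $h_K(\xi)>0$ we have $\rho_K(u)>0$, hence $u\in V$. Therefore
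\[
\mu(V\cap S)\ge1-\gamma(V^\circ).
\]
By \eqref{A}, $V=H$. So $K$ is a convex body and $h_K>0$ a.e. Consequently, for $\Pi$-a.e.\ $(\xi,u)$, the vector $\xi$ is an outer normal at $\rho_K(u)u$, and $u=u_K(\xi)$. Thus $\mu_K=\mu$.

\emph{Uniqueness.} Suppose $\mu_K=\mu_L=\mu$. The ratio $q=\rho_L/\rho_K$ is positive and finite $\mu$-a.e. By \eqref{basic} and \eqref{contact},
\[
q(u_K(\xi))\le\frac{h_L(\xi)}{h_K(\xi)}\le q(u_L(\xi))\quad\text{a.e.}
\]
The two outer terms have the same law, so both inequalities are equalities a.e. With $u=u_K(\xi)$, the first one then reads $h_L(\xi)=\rho_L(u)\ip u\xi$. Lemma \ref{supp}(3) gives
\[
\nabla h_L=\rho_L(u)u=(h_L/h_K)\nabla h_K\quad\text{a.e.},
\]
and Lemma \ref{rigid} concludes the proof.
\end{proof}

\section{Majorizing measures and dimension-free estimates}\label{s3}

\subsection{The meaning of Condition \eqref{F}}

For a Borel probability measure $m$ on $H$, put
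\[
J_m(x,\delta)=\int_0^\delta\sqrt{\log\frac1{m(B(x,r))}}\,dr .
\]

\begin{thm}[Fernique \cite{Fe}, Talagrand \cite{T}]\label{MM}
Let $T\subset H$ be nonempty and bounded.
\begin{enumerate}
\item For every $m$, one has $w(T)\le C\sup_{x\in T}J_m(x,\diam T)$.
\item If $w(T)<\infty$, there is an $m$ such that $\sup_{x\in T}J_m(x,\infty)\le Cw(T)$.
\end{enumerate}
\end{thm}

Part (1) is usually stated for $m$ carried by $T$. To get our version, reduce to finite $T$ and push $m$ forward by a nearest-point map, which sends $B(x,r)$ into $B(x,2r)$ for $x\in T$.

The next lemma says that, at its own typical points, $\mu$ majorizes as well as any other measure. It is a pointwise form of a classical comparison going back to Fernique.

\begin{lemma}\label{comp}
Let $\mu$ and $m$ be Borel probability measures on $H$. There is a function $G\ge0$ such that $\int e^{G^2}d\mu\le2$ and
\[
I_\mu(x)\le1+2J_m(x,1)+2G(x)\quad\text{for $\mu$-a.e.\ }x .
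\]
\end{lemma}

\begin{proof}
For $x\in\supp\mu$, put $\theta_r(x)=m(B(x,r))/\mu(B(x,2r))$. If $x\in B(y,r)$, then $B(x,2r)\supset B(y,r)$. Hence
\[
\int\theta_r\,d\mu=\int\!\!\int_{B(y,r)}\frac{d\mu(x)}{\mu(B(x,2r))}\,dm(y)\le1 .
\]
Let $G=\int_0^1\sqrt{\log_+\theta_r}\,dr$. The inequality for $I_\mu$ follows from the subadditivity of the square root. Jensen's inequality gives $e^{G^2}\le1+\int_0^1\theta_r\,dr$, and we integrate this.
\end{proof}

\begin{prop}\label{equiv}
For a Borel probability measure $\mu$ on $H$, the following are equivalent.
\begin{enumerate}
\item $\mu$ satisfies \eqref{F}.
\item $\mu$ is carried by countably many bounded sets of finite mean width.
\item $\mu$ is carried by countably many disjoint compact sets $T_k$ such that, for a.e.\ $\xi$, the series $\ip x\xi$ converges uniformly in $x\in T_k$ for every $k$.
\end{enumerate}
\end{prop}

\begin{proof}
The implication (3)$\Rightarrow$(2) holds because the process is a.s.\ bounded on each $T_k$. The implication (2)$\Rightarrow$(1) follows from Theorem \ref{MM}(2) and Lemma \ref{comp}, applied to each set in turn.

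Assume (1). By Egorov's theorem and inner regularity, $\mu$ is carried by countably many disjoint compact sets on each of which $J_\mu(x,\delta)\to0$ uniformly as $\delta\to0$. Let $T$ be one of them. By compactness, $\delta_n=2\sup_T|x-P_nx|$ tends to $0$. For $l\ge n$, put
\[
M_l=\sup_{x\in T}|\ip{(P_l-P_n)x}\xi| .
\]
The map $P_l-P_n$ is a contraction. Apply Theorem \ref{MM}(1) to the images of $T$ and $\mu$ under this map. We obtain
\[
\E M_l\le2w\big((P_l-P_n)T\big)+\delta_n\le C\sup_TJ_\mu(\cdot,\delta_n)+\delta_n .
\]
Since $(M_l)_{l\ge n}$ is a submartingale, Doob's inequality shows that $\sup_{l\ge n}M_l\to0$ in probability as $n\to\infty$. So the series is a.s.\ uniformly Cauchy on $T$.
\end{proof}

\begin{remark}
The solution in Theorem \ref{main} does not depend on the orthonormal basis. Indeed, $h_K$ does not, by Lemma \ref{supp}(1). Moreover, the proof above shows that in any basis the series converges on $T_k$ to the continuous version of one and the same Gaussian process.
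\end{remark}

\subsection{Proof of Theorem \ref{est} and Corollary \ref{cost}}

\begin{proof}[Proof of Theorem \ref{est}]
Normalize $w(K)=1$. Since $K$ contains the segment $[0,\rho_K(u)u]$, we have $\rho_K\le\sqrt{2\pi}<4$.

For $k\ge0$, the set $A_k=\{u\in S:\rho_K(u)\ge2^{-k}\}$ lies in $2^kK$. By Theorem \ref{MM}(2) there is a measure $m_k$ with $J_{m_k}(\cdot,1)\le C2^k$ on $A_k$. Put $m=\sum_k2^{-k-1}m_k$. If $\rho_K(u)>0$ and $k$ is the least index with $u\in A_k$, then $2^k\le4/\rho_K(u)$. Hence
\[
J_m(u,1)\le C2^k+\sqrt{k+1}\le C/\rho_K(u).
\]
Lemma \ref{comp} now gives $\rho_KI_\mu\le C(1+G)$ $\mu$-a.e., and Markov's inequality yields \eqref{up}.

For the lower bound, consider the following subset of the unit ball:
\[
T=\{\pm u/I_\mu(u):\ u\in S,\ I_\mu(u)<\infty\}.
\]
For $k\ge1$, the set $S_k=\{u\in S:I_\mu(u)\le2^k\}$ is empty or has $w(S_k)\le C2^k$, by Theorem \ref{MM}(1). The set $T$ lies in the convex hull of the sets $\pm2^{1-k}S_k$. Omitting the empty ones, we get, a.e.,
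\[
\sup_{y\in D}\ip y\cdot\le C+\sum_{k\ge1}2^{1-k}\big(|h_{S_k}-w(S_k)|+|h_{-S_k}-w(S_k)|\big),
\]
where $D$ is countable and dense in $T$. Each $h_{\pm S_k}$ has variance at most $1$. Therefore $w(T)\le C$, and $\gamma\{h_T>C+s\}\le e^{-s^2/2}$. By \eqref{basic} and \eqref{contact},
\begin{equation}\label{gen}
h_K(\xi)\le\rho_K(u)\,I_\mu(u)\,h_T(\xi)\quad\text{a.e., where }u=u_K(\xi).
\end{equation}
So far no symmetry has been used.

Now suppose $K=-K$. Then $h_K$ and $h_T$ are a.e.\ suprema of countably many absolute values of Gaussian linear forms. We use two known inequalities for such suprema. The first is the small-ball estimate $\gamma\{h_K\le s\,w(K)\}\le Cs$ \cite{La}. The second is Royen's correlation inequality \cite{Ro}, in the form
\[
\gamma\{h_K\le a,\ h_T>b\}\le\gamma\{h_K\le a\}\,\gamma\{h_T>b\}.
\]
Together with \eqref{gen}, they give
\[
\mu\{\rho_KI_\mu<1/t\}\le\gamma\{h_K<h_T/t\}\le\sum_{j\ge0}\gamma\Big\{h_K\le\frac{j+1}t\Big\}\,\gamma\{h_T>j\}\le\frac Ct .\qedhere
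\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cost}]
Let $K$ solve Alexandrov's problem for $\mu$, with $w(K)=1$. By uniqueness, $K=-K$. The law of $(\xi/|\xi|,u_K(\xi))$ is an optimal plan, because the bounded potentials $-\log h_K$ and $\log\rho_K$ achieve equality along it. On this plan, with $u=u_K(\xi)$,
\[
c=\log|\xi|-\log h_K(\xi)+\log\big(\rho_K(u)I_\mu(u)\big)-\log I_\mu(u).
\]
The mean of the first term is within $C$ of $\frac12\log d$. The second term has $L^1$ norm at most $C$, by the small-ball estimate and $w(K)=1$. So does the third, by Theorem \ref{est}.
\end{proof}

\section{Proof of Theorem \ref{dual}}\label{s4}

\subsection{Continuity of the pairing}

Let $T_k\subset S$ be given by Proposition \ref{equiv}(3). By Egorov's theorem and inner regularity, $\gamma$ is carried by countably many disjoint compact sets $\Omega_j\subset\Omega$ such that the series $\ip u\xi$ converges uniformly on $\Omega_j\times T_k$ for all $j$ and $k$.

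Give $X=\bigcup_j\Omega_j$ and $Y=\bigcup_kT_k$ the disjoint union topologies. They become Polish spaces, with unchanged Borel sets, and they carry $\gamma$ and $\mu$. The function $(\xi,u)\mapsto\ip u\xi$ is finite and continuous on $X\times Y$.

\subsection{Construction of the plan and of the convex set}

Let $\mu_n$ be finitely supported probability measures converging weakly to $\mu$ in $Y$. The truncated cost $-\log\max(\ip u\xi,1/n)$ is $\gamma$-integrable for each $u$. Kantorovich duality \cite[Theorem 5.10]{V} therefore provides a plan $\pi_n\in\Gamma(\gamma,\mu_n)$ and a function $\rho_n:\supp\mu_n\to(0,\infty)$ such that, for $\pi_n$-a.e.\ $(\xi,u)$,
\begin{equation}\label{disc}
\rho_n(u)\max(\ip u\xi,1/n)=f_n(\xi):=\max_{u'\in\supp\mu_n}\rho_n(u')\max(\ip{u'}\xi,1/n).
\end{equation}
Multiply $\rho_n$ by a constant so that $\int f_n\,d\gamma=1$. As $\int\ip u\xi_+\,d\gamma=1/\sqrt{2\pi}$, we get $\rho_n\le R:=\sqrt{2\pi}$. The Gaussian Poincar\'e inequality then gives $\int f_n^2\,d\gamma\le1+R^2$.

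Let $\widehat\Pi_n$ be the law of $(\xi,u,\rho_n(u))$ under $\pi_n$. These measures on $X\times Y\times[0,R]$ are tight, because their marginals are. Along a subsequence they converge weakly to a measure $\widehat\Pi$. Its $(\xi,u)$-marginal $\Pi$ belongs to $\Gamma(\gamma,\mu)$.

The function $F(\xi,u,r)=r\ip u\xi_+$ is continuous, and $|F-f_n|\le R/n$ holds $\widehat\Pi_n$-a.e. The bound on second moments gives uniform integrability, so
\begin{equation}\label{mass}
\int F\,d\widehat\Pi=1 .
\end{equation}
Fix $\ep>0$ and consider the open set of pairs of triples satisfying $r'\ip{u'}\xi>F(\xi,u,r)+\ep$. By \eqref{disc}, it is $\widehat\Pi_n\otimes\widehat\Pi_n$-null for large $n$. Hence it is $\widehat\Pi\otimes\widehat\Pi$-null, and
\begin{equation}\label{mono}
r'\ip{u'}\xi\le F(\xi,u,r)\quad\text{for all }(\xi,u,r),\ (\xi',u',r')\in\supp\widehat\Pi .
\end{equation}

Let $K$ be the closed convex hull of
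\[
T=\{0\}\cup\{ru:(\xi,u,r)\in\supp\widehat\Pi\text{ for some }\xi\}.
\]
By \eqref{mono}, $\sup_{y\in T}\ip y\xi$ is finite for a.e.\ $\xi$. So $w(K)=w(T)<\infty$ and $K$ is compact. Lemma \ref{supp}(1) and \eqref{mono} give $h_K(\xi)\le F(\xi,u,r)$ for $\widehat\Pi$-a.e.\ triple. The reverse inequality follows from \eqref{basic}, since $0$ and $ru$ lie in $K$. Thus
\[
h_K(\xi)=r\ip u\xi_+\qquad\widehat\Pi\text{-a.e.},
\]
and $w(K)=1$ by \eqref{mass}. Where $h_K(\xi)>0$, we have $r\le\rho_K(u)$ and $\rho_K(u)\ip u\xi\le h_K(\xi)$. So $r=\rho_K(u)$ there, which proves the theorem.\qed

\section{Proof of Theorem \ref{BM}}\label{s5}

A \emph{cylindrical} convex function is a finite convex function of finitely many coordinates. We use McCann's theorem \cite{Mc} in the following form. Every probability measure on $H_n$ is the law under $\gamma$ of the gradient of a finite convex function on $H_n$, and this function is unique up to a constant.

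\subsection{The existence part}

\begin{lemma}\label{compact}
Let $\phi_k$ be cylindrical convex functions such that the laws of $\nabla\phi_k$ converge weakly to $\mu$ in $H$. After adding constants and passing to a subsequence, $\phi_k$ converges a.e.\ to a function $\phi$ which is convex along $H$, and $\nabla\phi_k\to\nabla\phi$ in probability in $H$. In particular, $\nabla\phi$ has law $\mu$.
\end{lemma}

\begin{proof}
Normalize $\phi_k$ to have median $0$, and let $0<\delta<1/4$. By tightness there is a compact convex set $Q\subset H$ with $\gamma\{\nabla\phi_k\in Q\}\ge1-\delta$ for all $k$. Regard $\phi_k$ as a function on some $H_{n_k}$, with Legendre transform $\phi_k^*$, and set
\[
f_k(\xi)=\sup\{\ip y\xi-\phi_k^*(y):\ y\in Q\cap H_{n_k}\}.
\]
Then $\nabla f_k\in Q$ a.e., and $f_k=\phi_k$ wherever $\nabla\phi_k\in Q$.

By the Poincar\'e inequality, the variances of the $f_k$ are bounded. Their means are bounded too, because each of $\{f_k\ge0\}$ and $\{f_k\le0\}$ has measure at least $1/4$. The Poincar\'e inequality in the coordinates of index greater than $n$ gives
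\[
\big\|f_k-\E[f_k\mid\xi_1,\dots,\xi_n]\big\|_{L^2}\le\sup_{y\in Q}|y-P_ny| ,
\]
and the right-hand side tends to $0$ as $n\to\infty$. For fixed $n$, these conditional expectations are uniformly Lipschitz functions on $H_n$ with bounded means. Hence $(f_k)$ is relatively compact in $L^2(\gamma)$. As $\delta$ is arbitrary, $(\phi_k)$ is totally bounded for convergence in probability. So a subsequence converges a.e.\ to a finite limit.

Let $\phi$ be the limit where it exists and is finite, and $0$ elsewhere. Translations by $H_\infty$ preserve $\gamma$-null sets. So for a.e.\ $\xi$, the sequence $\phi_k(\xi+v)$ converges for all $v\in H_\infty$ with rational coordinates. By convexity it then converges locally uniformly in $v\in H_n$, for every $n$. Thus $\phi$ is convex along $H$, and $\partial_i\phi_k\to\partial_i\phi$ a.e.\ for each $i$. Since the laws of $\nabla\phi_k$ are tight in $H$, coordinatewise convergence implies convergence in probability in $H$.
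\end{proof}

Existence in Theorem \ref{BM} follows by applying Lemma \ref{compact} to McCann's potentials for the measures $(P_k)_\sharp\mu$.

\subsection{The uniqueness part}

The usual proof of uniqueness compares Legendre transforms. This cannot be done directly here, since the Legendre transform of $\phi$ may be identically infinite. We compare them in finite dimension, and we control the error with the following inequality.

\begin{thm}[Ruan \cite{Ru}, Letrouit--Manole \cite{LM}]\label{stab}
Let $\phi,\chi$ be convex functions on $\R^n$ whose gradients have laws $\sum_{i=1}^Nm_i\delta_{y_i}$ and $\sum_{i=1}^Nm_i\delta_{z_i}$ under the standard Gaussian measure. Then
\[
\Var(\phi-\chi)\le\sum_im_i|y_i-z_i|^2 .
\]
\end{thm}

\begin{prop}\label{close}
Let $\phi_k,\psi_k$ be cylindrical convex functions. If the laws of $\nabla\phi_k$ and of $\nabla\psi_k$ converge weakly in $H$ to the same measure $\mu$, then $|\nabla\phi_k-\nabla\psi_k|\to0$ in probability.
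\end{prop}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Replace each function by a maximum of finitely many of its supporting affine functions, chosen so that the gradient changes by less than $1/k$ outside a set of measure $1/k$. We may thus assume that the two laws are finitely supported in a common $H_{n_k}$, with $n_k\ge k$.

By Strassen's theorem there are $\ep_k\to0$ and couplings $(Y_k,Y_k')$ of the laws of $\nabla\phi_k$ and $\nabla\psi_k$ such that $\Pr(|Y_k-Y_k'|>\ep_k)\le\ep_k$. Put $Z_k=Y_k'$ if $|Y_k-Y_k'|\le\ep_k$, and $Z_k=Y_k$ otherwise. Then
\[
|Z_k-Y_k|\le\ep_k,\qquad\Pr(Z_k\ne Y_k')\le\ep_k .
\]
Let $\chi_k$ be McCann's potential for the law of $Z_k$. By Lemma \ref{compact}, we may assume that $\phi_k,\chi_k,\psi_k$ converge a.e.\ to functions $\phi,\chi,\psi$, and that their gradients converge in probability. Theorem \ref{stab} gives $\Var(\phi_k-\chi_k)\le\ep_k^2$. So $\phi-\chi$ is constant and $\nabla\phi=\nabla\chi$ a.e. It remains to show that $\nabla\chi=\nabla\psi$ a.e.

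Put $g_k=\chi_k-\psi_k$ and $U_k=\psi_k^*-\chi_k^*$. The function $U_k$ takes values in $[-\infty,+\infty]$. It is well defined on the ranges of both gradients, since there at least one of its terms is finite. Consider the defect in Young's inequality,
\[
\Delta_k(\xi)=\psi_k(\xi)+\psi_k^*(\nabla\chi_k(\xi))-\ip{\nabla\chi_k(\xi)}\xi\in[0,\infty].
\]
By Young's inequality and its equality case,
\[
U_k(\nabla\chi_k)=g_k+\Delta_k,\qquad U_k(\nabla\psi_k)\le g_k\qquad\text{a.e.}
\]
Consequently
\[
\int\big[\arctan(g_k+\Delta_k)-\arctan g_k\big]\,d\gamma\le\E\big[\arctan U_k(Z_k)-\arctan U_k(Y_k')\big]\le\pi\ep_k .
\]
Since $g_k$ converges a.e.\ to a finite limit, $\Delta_k\to0$ in probability. For $v\in H_{n_k}$, the definition of $\psi_k^*$ gives
\[
\psi_k(\xi+v)\ge\psi_k(\xi)+\ip{\nabla\chi_k(\xi)}v-\Delta_k(\xi).
\]
Take $v=te_i$ with $t$ rational, and pass to the limit. We get $\psi(\xi+te_i)\ge\psi(\xi)+t\,\partial_i\chi(\xi)$ a.e., whence $\partial_i\psi=\partial_i\chi$ a.e.
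\end{proof}

Now let $\phi,\psi$ be two solutions for the same $\mu$. Freeze the tail $\tau_n=(\xi_i)_{i>n}$. For a.e.\ $\xi$, the function $\phi(\cdot,\tau_n)$ is finite and convex on $H_n$. The law of its gradient is the conditional law of $P_n\nabla\phi$ given $\tau_n$.

Let $f$ be bounded and Lipschitz on $H$. Then $f(P_n\nabla\phi)\to f(\nabla\phi)$ in $L^1$. The backward martingale theorem and the zero-one law therefore give
\[
\E[f(P_n\nabla\phi)\mid\tau_n]\longrightarrow\int f\,d\mu\quad\text{in }L^1 .
\]
Countably many such $f$ determine weak convergence. Hence, along a subsequence, these conditional laws converge weakly to $\mu$ for a.e.\ $\xi$. The same holds for $\psi$. Apply Proposition \ref{close} to the frozen functions. For every $\ep>0$, along this subsequence,
\[
\gamma\big(|P_n\nabla\phi-P_n\nabla\psi|>\ep\ \big|\ \tau_n\big)\longrightarrow0\quad\text{a.e.}
\]
Integrating, we find that $\nabla\phi=\nabla\psi$ a.e. So $\phi-\psi$ is constant on almost every slice $\xi+H_n$, for every $n$. By the zero-one law it is a.e.\ constant.

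To prove continuity, let $\mu_k\to\mu$ weakly. By the existence proof, the map associated with $\mu_k$ is within $1/k$, in probability, of the gradient of a cylindrical convex function. Lemma \ref{compact} and uniqueness show that these gradients converge in probability to the map associated with $\mu$.

\subsection{The role of Condition \eqref{F}}

If \eqref{F} holds, then $\ip{\nabla\phi(\xi)}\xi$ converges a.e.\ by Proposition \ref{equiv}(3). Conversely, suppose that it converges a.e., and put $g(\xi)=\ip{\nabla\phi(\xi)}\xi-\phi(\xi)$. Let $\eta$ be an independent copy of $\xi$. By convexity,
\[
\phi(\xi+P_n(\eta-\xi))\ge\phi(\xi)+\ip{P_n\nabla\phi(\xi)}{\eta-\xi}.
\]
The point $\xi+P_n(\eta-\xi)$ has law $\gamma$ and shares its first $n$ coordinates with $\eta$. Approximating $\phi$ in probability by functions of finitely many coordinates, we see that the left-hand side tends to $\phi(\eta)$ in probability. Hence $\ip{\nabla\phi(\xi)}\eta\le\phi(\eta)+g(\xi)$ for a.e.\ $(\xi,\eta)$. So $\mu$ is carried by the closed sets
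\[
\{x\in H:\ |x|\le j,\ \ip x\cdot\le\phi+j\ \text{a.e.}\},\qquad j\in\N .
\]
Each of them is empty or has finite mean width, and Proposition \ref{equiv} gives \eqref{F}. This completes the proof of Theorem \ref{BM}.\qed

\begin{remark}\label{ex}
Let $A$ be diagonal, with entries $a_i>0$ such that $\sum a_i^2<\infty$. Let $\nu$ be the law of $A\xi$ and $\mu$ the law of $A\xi/|A\xi|$. Then $\mu$ is even and is not carried by a hyperplane, so it satisfies \eqref{A}. The potential of $\nu$ in Theorem \ref{BM} is $\phi(\xi)=\frac12\sum a_i(\xi_i^2-1)$.

If $\sum a_i<\infty$, then $\mu$ is the curvature measure of the ellipsoid $\{\sum x_i^2/a_i\le1\}$. If $\sum a_i=\infty$, then $\ip{\nabla\phi(\xi)}\xi=\sum a_i\xi_i^2$ diverges a.e., so $\nu$ violates \eqref{F}. Property (2) of Proposition \ref{equiv} would pass from $\mu$ to $\nu$, so $\mu$ violates \eqref{F} as well, and it is not a curvature measure. Brownian motion in $L^2[0,1]$ has $a_i=1/((i-\frac12)\pi)$, which is a borderline instance of the second case.
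\end{remark}

\section*{Appendix}

For completeness we prove Theorem \ref{stab}; no novelty is claimed here. The scheme, which is to move the atoms and test the mass constraint in a suitable direction, is that of \cite{OAI}. We carry it out after a smoothing, with the Brascamp--Lieb inequality, whose use in this context goes back to \cite{DM}.

\begin{proof}[Proof of Theorem \ref{stab}]
We may assume that all $m_i$ are positive. Put $v_i=z_i-y_i$ and $y_i(t)=y_i+tv_i$. For $0<\ep\le1$ and $b\in\R^N$, set
\[
\phi_t(\xi)=\ep\log\sum_ie^{(\ip{y_i(t)}\xi-b_i)/\ep},\qquad p_i(\xi)=e^{(\ip{y_i(t)}\xi-b_i-\phi_t(\xi))/\ep}.
\]
The function $b\mapsto\int\phi_t\,d\gamma+\sum m_ib_i$ is invariant under adding a constant to all the $b_i$. Its Hessian is positive definite transversally to this direction. The normalization $\int\phi_t\,d\gamma=0$ forces all $b_i\ge0$, so there is a unique normalized minimizer $b(t)$. It is smooth in $t$, bounded uniformly in $\ep$, and satisfies $\int p_i\,d\gamma=m_i$.

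As $\ep\to0$, every limit point of $\phi_t$ is a maximum of affine functions whose gradient has law $\sum m_i\delta_{y_i(t)}$. By McCann's uniqueness theorem, it therefore suffices to prove that $\int\dot\phi_t^2\,d\gamma\le\sum m_i|v_i|^2$.

Let $(\xi,i)$ have law $p_i(\xi)\,d\gamma(\xi)$, and write $\bar f=\E[f\mid\xi]$. Put $a=\ip{v_i}\xi-\dot b_i$. Then $\dot\phi_t=\bar a$ and $\E a=0$. Differentiating the mass constraint gives $\E[a-\bar a\mid i]=0$.

Let $\alpha=\E[a\mid i]$ and $\tilde a=a-\alpha$. On functions of $i$, the operator $g\mapsto\E[g-\bar g\mid i]$ is symmetric, and its kernel consists of the constants. So $\alpha=\E[g-\bar g\mid i]$ for some $g=g(i)$. Then
\[
0=\E[(a-\bar a)g]=\E[a(g-\bar g)]=\E\alpha^2-\E[\tilde a\,\bar g].
\]

Given $i$, the vector $\xi$ has a density $e^{-W}$ with $\nabla^2W=\mathrm{Id}+\ep^{-2}\Cov(y(t)\mid\xi)$. The gradient of $\bar g+\tilde a$ in $\xi$ is $v_i+\ep^{-1}\Cov(y(t),g\mid\xi)$. By the Cauchy--Schwarz inequality, its squared norm for $(\nabla^2W)^{-1}$ is at most $|v_i|^2+\Var(g\mid\xi)$. The Brascamp--Lieb inequality \cite{BL}, $\Var f\le\E\ip{(\nabla^2W)^{-1}\nabla f}{\nabla f}$, gives after averaging over $i$
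\[
\E\Var(\bar g\mid i)+2\E[\tilde a\,\bar g]+\E\tilde a^2\le\sum_im_i|v_i|^2+\E(g-\bar g)^2 .
\]
Here $\E\Var(\bar g\mid i)=\E(g-\bar g)^2-\E\alpha^2$ and $\E[\tilde a\,\bar g]=\E\alpha^2$. We conclude that
\[
\E\bar a^2\le\E a^2=\E\alpha^2+\E\tilde a^2\le\sum_im_i|v_i|^2 .\qedhere
\]
\end{proof}

\end{document}
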